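\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bb}{\mathbb}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Nil}{\mathfrak{N}_2}

\begin{document}

\title{Laws preserved by localizations of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Localizations of groups are known to preserve commutativity and nilpotency of class at most two. We show that, as far as the laws of finite or solvable groups are concerned, preservation stops there. If $P$ is any finite group that is not nilpotent of class at most two, then some finite group satisfying all the laws of $P$ has a non-elementary hyperbolic group as a localization. It follows that a proper variety generated by finite groups, or by solvable groups, is closed under all localizations if and only if its groups are nilpotent of class at most two. In particular, the law $x^n=1$ is preserved only for $n\leq 2$, and commutativity is the only Engel law that is preserved. We also prove that a free nilpotent group of rank two and class at least six has a localization containing a non-abelian free group.
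\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

By a localization of groups we mean an idempotent coaugmented endofunctor $L$ of the category of groups. The basic question about these functors is which properties of a group $G$ are inherited by $L(G)$ for every $L$; see \cite{Cas00, Lib00} for background. Here we consider the properties given by laws. Two positive answers have long been known: localizations preserve abelian groups \cite{Cas00}, and they preserve the variety $\Nil$ of nilpotent groups of class at most two \cite{Lib00}.

Farjoun asked whether nilpotency itself is always preserved. It is preserved by localizations that commute with reflexive coequalizers \cite{AIP21}. Ivanov, Kadantsev and Krasilnikov proved that it is preserved by the localization with respect to $\bb Z\to R$, for every binomial ring $R$ \cite{IKK26}. In general, however, the answer is negative: for each odd prime $p$, Ivanov and Kadantsev found a metacyclic group of order $p^6$ and class three with a non-solvable localization \cite{IK26}. Their construction does not apply to $2$-groups, and it says nothing about a variety that does not contain one of their groups, such as the variety of groups of exponent $3$ or the variety of $2$-Engel groups. Earlier, Herden, Petapirak and Rodr\'iguez had found continuum many varieties that are not closed under localizations \cite{HPR}.

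Our main result shows that the laws of a finite group outside $\Nil$ are destroyed in the strongest sense.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $P$ be a finite group that is not nilpotent of class at most two. Then there are a finite group $G$ in the variety generated by $P$ and a localization $L$ such that $L(G)$ is a non-elementary hyperbolic group.
\end{theorem*}

Such a group $L(G)$ contains a non-abelian free group, so it satisfies no non-trivial law. This yields the following classification, which covers in particular all locally finite varieties and all solvable varieties.

\begin{theorem*}[Theorem~\ref{thm:varieties}]
Let $\mathfrak V$ be a proper variety of groups that is generated by finite groups or by solvable groups. Then $\mathfrak V$ is preserved by all localizations if and only if $\mathfrak V\subseteq\Nil$.
\end{theorem*}

The main theorem also decides the question for all Burnside laws and all Engel laws (Corollary~\ref{cor:burnside}). Applied to a $2$-group $P$, it answers \cite[Question~4]{IK26} in the negative. Together with the computation of ring-induced localizations of free groups in \cite{IKK26}, it has a consequence for classes that are not varieties. A class of groups closed under subgroups, quotients, finite products and localizations contains every group as soon as it contains one finite group outside $\Nil$ (Corollary~\ref{cor:classes}).

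Torsion is not essential for these phenomena. For a binomial ring $R$, the $R$-localization of a finitely generated torsion-free nilpotent group is a Hall completion \cite[\S 10]{IKK26}. Other localizations behave very differently, even on free nilpotent groups.

\begin{theorem*}[Theorem~\ref{thm:free-nilpotent}]
The free nilpotent group of rank two and class $c\geq 6$ has a localization containing a non-abelian free group.
\end{theorem*}

The proofs have two independent parts. The first is a criterion (Theorem~\ref{thm:criterion}). Suppose that $G$ has a non-central abelian subgroup $U\leq [G,G]$ that is killed by all non-injective endomorphisms. Under mild further assumptions, we build a localization of $G$ by adjoining one generator for each way in which an injective endomorphism can act on $U$. The adjoined generators satisfy small cancellation relations whose values lie in $U$, and these values determine the generators uniquely. No information about the automorphisms of $G$ is needed. The second part produces such a group $G$ from an arbitrary finite $p$-group of class three, using only finite products, subgroups and quotients (Proposition~\ref{prop:class-three}). Here we use a random trilinear form.

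Several ideas are borrowed. A group whose non-injective endomorphisms kill the commutator subgroup, and a target in which this commutator subgroup is glued to the kernel of a central extension, both appear in \cite{IK26}. The rigidity of the target there comes from a Tarski-type monster. The use of combinatorial group theory to make a target rigid goes back to \cite{GRS02, GS02}. The polygonal complex of Section~\ref{sec:complex} is a version of the one used for small cancellation over free products in \cite{MS17}.

One case of the classification remains open. There are varieties not contained in $\Nil$ all of whose finite groups lie in $\Nil$; Ol'shanskii even constructed non-abelian varieties whose finite groups are abelian \cite{Ols91}. Our results do not apply to them.

\begin{problem}
Is there a proper variety, not contained in $\Nil$, that is preserved by all localizations?
\end{problem}

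\section{Local homomorphisms and varieties}

In this section we fix the terminology and prove the positive half of the classification.

\begin{notation}
We write $[x,y]=x^{-1}y^{-1}xy$, and longer commutators are left-normed. The lower central series of $G$ is $\gamma_n(G)$, and $G'=\gamma_2(G)$. The centralizer of $U$ is $C_G(U)$, and $c_g(x)=gxg^{-1}$.
\end{notation}

\begin{definition}[Local homomorphism]
A homomorphism $f:G\to H$ is \emph{local} if the map
\begin{equation}
f^*:\Hom(H,H)\to\Hom(G,H)
\end{equation}
is bijective. The coaugmentation $G\to L(G)$ of any localization is local. Conversely, if $f$ is local, then the localization $L_f$ with respect to $f$ satisfies $L_f(G)\cong H$ \cite{Cas00}. A class of groups is \emph{preserved} if it contains $L(G)$ for all its members $G$ and all localizations $L$.
\end{definition}

The following is an easy consequence of Libman's theorem.

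\begin{proposition}
\label{prop:class-two}
Every subvariety of $\Nil$ is preserved.
\end{proposition}
\begin{proof}
Modulo $\gamma_3$, any word has the form $\prod x_i^{a_i}\prod_{i<j}[x_i,x_j]^{b_{ij}}$. Setting variables equal to $1$, we see that subvarieties of $\Nil$ are defined by laws of the forms $x^n=1$ and $[x,y]^n=1$. Let $G\in\Nil$ and let $f:G\to H$ be local. Then $H\in\Nil$ by \cite[Th.~3.3]{Lib00}, and an endomorphism of $H$ that is trivial on $f(G)$ is trivial.

Suppose that $G$ satisfies $[x,y]^n=1$. For $g\in G$, the endomorphism $x\mapsto[x,f(g)]^n$ of $H$ is trivial on $f(G)$, hence trivial. So, for every $h\in H$, the endomorphism $x\mapsto[h,x]^n$ is trivial on $f(G)$, hence trivial. Thus $H$ satisfies the same law.

Suppose that $G$ satisfies $x^n=1$. The identity $(xy)^n=x^ny^n[y,x]^{\binom n2}$ shows that $G$ satisfies $[x,y]^{\binom n2}=1$, and therefore so does $H$. Then $x\mapsto x^n$ is an endomorphism of $H$. It is trivial on $f(G)$, hence trivial.
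\end{proof}

\section{Test subgroups}

In this section we introduce the condition under which we can construct a large localization, and we give two families of examples.

\begin{definition}[Test subgroup]
\label{def:test}
Let $U$ be a fully invariant abelian subgroup of $G$ contained in $G'$, and put
\begin{equation}
Z=C_G(U),\qquad Q=G/Z.
\end{equation}
We call $U$ a \emph{test subgroup} if $Q\neq 1$ and every endomorphism $m$ of $G$ with $m(U)\neq1$ is injective and satisfies $C_G(m(U))=Z$. An endomorphism with $m(U)\neq 1$ is called \emph{regular}.
\end{definition}

\begin{remark}
\label{rem:regular}
We have $1\neq U\leq Z$. Regular endomorphisms include the inner automorphisms and are closed under composition. If $m$ is regular, then $m^{-1}(Z)=Z$, because $m(g)$ centralizes $m(U)$ if and only if $g$ centralizes $U$. If $G$ is finite, then injective endomorphisms are automorphisms, so the condition $C_G(m(U))=Z$ is automatic.
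\end{remark}

\begin{proposition}
\label{prop:frobenius}
Every finite non-nilpotent group has a subquotient that contains a test subgroup.
\end{proposition}
\begin{proof}
Let $G$ be a non-nilpotent subquotient of minimal order. By Schmidt's theorem on minimal non-nilpotent groups \cite[9.1.9]{Rob96}, $G=U\rtimes C$, where $U$ is a $p$-group and $C$ is a cyclic $q$-group for some primes $p\neq q$. By minimality, the center and the Frattini subgroup of $G$ are trivial. So $U$ is elementary abelian, $C$ acts on it faithfully, and, by minimality again, $C$ has order $q$ and acts irreducibly. Hence $U=G'=C_G(U)$ is the unique minimal normal subgroup of $G$, and every non-injective endomorphism kills it.
\end{proof}

\begin{proposition}
\label{prop:free-nilpotent}
Let $G$ be the free nilpotent group of class $c\geq6$ on generators $x,y$. Then $G$ has a test subgroup with $Q\cong\bb Z^2$.
\end{proposition}
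\begin{proof}
Call an endomorphism \emph{singular} if its determinant on $G/G'$ is zero. A non-singular endomorphism induces an automorphism of the graded Lie ring of $G$ tensored with $\bb Q$. So it is injective on each $\gamma_n(G)/\gamma_{n+1}(G)$, and on $G$.

Let $U$ consist of the elements of $\gamma_{c-1}(G)$ that are killed by all singular endomorphisms. It is an abelian subgroup of $G'$. It is fully invariant, since a composite with a singular endomorphism is singular. Consider the commutator of weight $c-1$
\begin{equation}
u=\big[\,[x,y],\,[x,y,x],\,\underbrace{x,\dots,x}_{c-6}\,\big].
\end{equation}
A singular endomorphism maps $[x,y]$ into $\gamma_3(G)$ and $[x,y,x]$ into $\gamma_4(G)$, so it maps $u$ into $\gamma_{c+1}(G)=1$. Thus $u\in U$.

In a free Lie ring, non-zero homogeneous elements of different degrees do not commute. It follows that $u\notin\gamma_c(G)$, and that the centralizer of any element of $\gamma_{c-1}(G)\setminus\gamma_c(G)$ equals $G'$. For non-singular $m$, the element $m(u)$ lies in this set. Therefore $C_G(m(U))=G'=C_G(U)$.
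\end{proof}

\section{Groups of class three}

The aim of this section is to find a group with a test subgroup in the variety generated by any finite $p$-group outside $\Nil$.

\begin{proposition}
\label{prop:class-three}
Let $P$ be a finite $p$-group of class at least three. There is a group $G$ of class three and order $p^{401}$, which is a subquotient of a finite power of $P$, such that $G'$ is a test subgroup of $G$.
\end{proposition}

\begin{notation}
Replacing $P$ by a quotient, we assume that $\gamma_3(P)$ has order $p$. Let $F$ be the free group of rank $200$ in the variety generated by $P$, with basis $x_1,\dots,x_{200}$. It is a subgroup of a finite power of $P$. The group $F'$ is abelian, $\gamma_3(F)$ is central of exponent $p$, and $[x_i,x_j,x_k]\neq1$ for distinct $i,j,k$.

For a three-element set $I$ of indices, let $T_I$ be the subgroup generated by the commutators $[x_i,x_j,x_k]$ with $\{i,j,k\}=I$. For $i<j$, consider the central subgroup
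\begin{equation}
S_{ij}=\big\langle [x_i,x_j]^p,\ [x_i,x_j,x_i],\ [x_i,x_j,x_j]\big\rangle .
\end{equation}
Let $S$ be generated by all $S_{ij}$ and all $x_i^p$. The identity
\begin{equation}
[x^p,y]=[x,y]^p[x,y,x]^{\binom p2}
\end{equation}
shows that the $x_i^p$ are central modulo $\prod S_{ij}$. So $S$ is normal, and each of its elements has the form $\prod x_i^{pn_i}\prod s_{ij}$ with $s_{ij}\in S_{ij}$. Put $E=F/S$. Then $E'$ is elementary abelian, and $V=E/E'$ is an $\bb F_p$-vector space with basis $e_1,\dots,e_{200}$.
\end{notation}

\begin{lemma}
\label{lemma:multilinear}
The map $\bigoplus_I T_I\to\gamma_3(E)$ is an isomorphism.
\end{lemma}
\begin{proof}
It is surjective because triple commutators of generators with a repeated index lie in $S$. Suppose that
\begin{equation}
\prod t_I=\prod x_i^{pn_i}\prod s_{ij},\qquad t_I\in T_I,\quad s_{ij}\in S_{ij}.
\end{equation}
Any subset of the basis of $F$ can be sent to $1$ by an endomorphism that fixes the other basis elements. Killing all generators but one gives $x_i^{pn_i}=1$. Killing all but two then gives $s_{ij}=1$, and killing all but three gives $t_I=1$.
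\end{proof}

A homomorphism $\lambda:\gamma_3(E)\to\bb F_p$ defines a trilinear form
\begin{equation}
\tau(u,v,w)=\lambda([u,v,w])
\end{equation}
on $V$, which is alternating in its first two arguments. We write $\omega_v=\tau(-,-,v)$.

\begin{lemma}
\label{lemma:random}
The homomorphism $\lambda$ can be chosen so that:
\begin{enumerate}
\item $\tau$ does not vanish identically on any subspace of dimension $40$;
\item for $v\neq0$, the form $\omega_v$ does not vanish identically on any subspace of codimension at most $40$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the restrictions $\lambda_I$ of $\lambda$ to the groups $T_I$ independently and uniformly at random. The value $\tau(e_i,e_j,e_k)$ is zero if two indices coincide. Otherwise it depends only on $\lambda_{\{i,j,k\}}$, and it is uniformly distributed, because $[x_i,x_j,x_k]\neq1$.

Fix a subspace of dimension $40$, with reduced echelon basis $v_1,\dots,v_{40}$ and pivot indices $i_1,\dots,i_{40}$. For $a<b<c$, the value $\tau(v_a,v_b,v_c)$ is the sum of $\tau(e_{i_a},e_{i_b},e_{i_c})$ and terms that involve a non-pivot index. After conditioning on all $\lambda_I$ with $I$ containing a non-pivot index, these $\binom{40}{3}=9880$ values are independent and uniform. There are at most $p^{8000}$ subspaces of dimension $40$. So (1) fails with probability at most $p^{8000-9880}$.

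Now fix $v\neq0$ and an index $k$ at which its coordinate is non-zero. Let $V_k$ be the span of the $e_i$ with $i\neq k$. Condition on all $\lambda_I$ with $k\notin I$. Then the values $\omega_v(e_i,e_j)$, for $i<j$ different from $k$, are independent and uniform. Thus the restriction of $\omega_v$ to $V_k$ is a uniformly distributed alternating form. If (2) fails for $v$, this form vanishes on a subspace of $V_k$ of dimension $159$. There are at most $p^{8000}$ such subspaces, and the probability for each of them is $p^{-\binom{159}{2}}=p^{-12561}$. So (2) fails with probability at most $p^{200+8000-12561}$.

The sum of the two bounds is less than $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class-three}]
Take $\lambda$ as in Lemma~\ref{lemma:random}. Put $E_1=E/\ker\lambda$, and identify $C=\gamma_3(E_1)$ with $\bb F_p$. Choose a complement $J$ to $C$ in the elementary abelian group of central elements of $E_1$ that lie in $E_1'$, and set $G=E_1/J$. Then $G'$ is elementary abelian, $G/G'=V$ and $\gamma_3(G)=C$.

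The commutator defines a bilinear pairing
\begin{equation}
\label{eq:pairing}
G'/C\times V\to C.
\end{equation}
Its left kernel is trivial by the choice of $J$, and its right kernel is trivial by Lemma~\ref{lemma:random}(2). So the pairing is perfect. Hence $|G|=p^{401}$, the centralizer of $G'$ is $G'$, and the center of $G$ is $C$.

By Remark~\ref{rem:regular}, it remains to show that a non-injective endomorphism $m$ kills $G'$. Its kernel meets the center, so it contains $C$, and $m(G)$ has class at most two. Therefore $\tau$ vanishes on the image of $m(G)$ in $V$. By Lemma~\ref{lemma:random}(1), the subspace $V_0=m^{-1}(G')/G'$ has codimension less than $40$.

Suppose that $m(G')\neq1$. Choose $\chi:G'\to\bb F_p$ such that $\chi\circ m$ is non-zero on $G'$. This functional kills $C$. As \eqref{eq:pairing} is perfect, it is the pairing with some $v\neq0$. Since $G'$ is abelian, for $g,h\in m^{-1}(G')$ we obtain
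\begin{equation}
\omega_v(g,h)=\chi(m([g,h]))=\chi([m(g),m(h)])=0.
\end{equation}
So $\omega_v$ vanishes on $V_0$, which contradicts Lemma~\ref{lemma:random}(2).
\end{proof}

\section{The target group}
\label{sec:target}

In this section we construct a group $H$ containing $G$ and study it by small cancellation theory. Throughout Sections~\ref{sec:target}--\ref{sec:locality}, $U$ is a test subgroup of $G$, and we assume that \emph{either $G$ is finite, or $G$ is finitely generated nilpotent and $Q$ is not cyclic}.

\begin{notation}
Fix an element $q\in G\setminus Z$ and generators $u_1,\dots,u_d$ of $U$. Fix a prime $\ell>1000d$ such that neither $G$ nor $Q$ has an element of order $\ell$. For $1\leq j\leq d$, put $e=200(j-1)$ and
\begin{equation}
W_j(y,z)=y^{e+1}z^{e+2}\,y^{e+3}z^{e+4}\cdots y^{e+199}z^{e+200}.
\end{equation}
Let $X\subseteq\Hom(U,G)$ be the set of restrictions to $U$ of regular endomorphisms. The group $G$ acts on $X$ by $g\cdot x=c_g\circ x$. By Definition~\ref{def:test}, the stabilizer of every point is $Z$. If $x=m|_U$, then
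\begin{equation}
\label{eq:xq}
x\circ c_q=m(q)\cdot x .
\end{equation}
\end{notation}

\begin{definition}[The group $H$]
Let $K$ be the group generated by $G$ and by elements $a_x$, $x\in X$, subject to the relations
\begin{equation}
a_x^\ell=1,\qquad ga_xg^{-1}=a_{g\cdot x}\quad(g\in G).
\end{equation}
Let $H$ be the quotient of $K$ by the relations
\begin{equation}
\label{eq:relations}
W_j(a_x,\,a_{x\circ c_q})=x(u_j),\qquad x\in X,\quad 1\leq j\leq d.
\end{equation}
\end{definition}

\begin{notation}
Choose regular endomorphisms $m_i$ whose restrictions $x_i$ represent the $G$-orbits on $X$. Put
\begin{equation}
a_i=a_{x_i},\qquad A_i=\langle a_i\rangle\cong\bb Z/\ell,\qquad t_i=m_i(q)Z\in Q.
\end{equation}
By Remark~\ref{rem:regular}, $t_i\neq1$. The group $K$ is the free product of $G$ and the groups $Z\times A_i$, amalgamated over $Z$. The subgroup $Z$ is normal in $K$, and $\Phi=K/Z$ is the free product of $Q$ and the groups $A_i$.

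Every relation \eqref{eq:relations} is conjugate to one with $x=x_i$. By \eqref{eq:xq}, $H$ is therefore the quotient of $K$ by the relators
\begin{equation}
r_{ij}=W_j\big(a_i,\ m_i(q)a_im_i(q)^{-1}\big)\,m_i(u_j)^{-1}.
\end{equation}
Each $r_{ij}$ centralizes $Z$. Its image in $\Phi$ is the cyclically reduced word with $400$ syllables
\begin{equation}
\rho_{ij}=a_i^{e+1}\,t_i\,a_i^{e+2}\,t_i^{-1}\cdots a_i^{e+199}\,t_i\,a_i^{e+200}\,t_i^{-1},\qquad e=200(j-1).
\end{equation}
Let $N$ be the normal closure of these words in $\Phi$, and put $\bar H=\Phi/N$.

Lengths of words are counted in syllables. An \emph{$A$-syllable} is a syllable lying in one of the $A_i$. A \emph{segment} is a subword of a cyclic permutation of some $\rho_{ij}^{\pm1}$. The numbers $1,\dots,200d$ are non-zero and distinct up to sign modulo $\ell$, which gives the following property.
\begin{itemize}
\item[($*$)] Any given $A$-syllable occurs at most once in all the words $\rho_{ij}^{\pm1}$ taken together. In particular, a segment contains neither two equal $A$-syllables nor two mutually inverse ones.
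\end{itemize}
\end{notation}

We use the main theorem of small cancellation theory over free products and amalgamated free products \cite[Ch.~V, Th.~9.3 and Th.~11.2]{LS77}. Suppose that a symmetrized set of relators satisfies $C'(\lambda)$ with $\lambda\leq1/6$. Then every non-trivial element of its normal closure has a reduced form containing more than the fraction $1-3\lambda$ of a relator. In particular, the factors embed in the quotient.

\begin{lemma}
\label{lemma:small-cancellation}
\leavevmode
\begin{enumerate}
\item The groups $Q$ and $A_i$ embed in $\bar H$. Every non-empty reduced word that lies in $N$ contains a segment of length $370$.
\item The groups $G$ and $Z\times A_i$ embed in $H$, and $H/Z=\bar H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that two elements of the symmetrized set generated by the $\rho_{ij}$ begin with the same word $b$ of length at least $5$. The second, third and fourth syllables of $b$ are whole syllables of both cyclic words, and one of them is an $A$-syllable. By ($*$), it determines the cyclic word and the position in it, so the two elements are equal. Thus pieces have length at most $4$, and $C'(1/60)$ holds. The quoted theorem gives a part of a relator of length greater than $380$. Discarding its end syllables proves (1).

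For (2), we claim that distinct conjugates in $K$ of the elements $r_{ij}^{\pm1}$ have distinct images in $\Phi$. By ($*$), the words $\rho_{ij}^{\pm1}$ are pairwise non-conjugate and are not proper powers. So the centralizer of $\rho_{ij}$ in $\Phi$ is $\langle\rho_{ij}\rangle$. Its preimage $\langle r_{ij}\rangle Z$ centralizes $r_{ij}$, which proves the claim. The projection $K\to\Phi$ preserves lengths, so it takes pieces to pieces. Hence the symmetrized set generated by the $r_{ij}$ satisfies $C'(1/60)$ in the amalgam $K$, and the quoted theorem applies.
\end{proof}

A word containing a segment of length greater than $200$ can be replaced by a shorter word with the same image in $\bar H$. We use this twice below.

\begin{lemma}
\label{lemma:rigidity}
Let $0<s<\ell$. Let $h$ be a reduced word of minimal length among the words whose image in $\bar H$ lies in the double coset $A_ihA_i$. If
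\begin{equation}
W_1(a_i^s,\ ha_i^sh^{-1})=1\quad\text{in }\bar H,
\end{equation}
then $s=1$ and $h=t_i$.
\end{lemma}
\begin{proof}
If $h$ is empty, the left-hand side is $a_i^{20100s}$, which is non-trivial. So $h$ is non-empty. By minimality, it begins and ends outside $A_i$. Hence
\begin{equation}
w=a_i^{s}\,h\,a_i^{2s}\,h^{-1}\,a_i^{3s}\,h\cdots a_i^{200s}\,h^{-1}
\end{equation}
is a reduced word in $N$, and it contains a segment $\sigma$ of length $370$. Call the displayed syllables $a_i^{ks}$ \emph{separators}.

Suppose that $h$ contains an $A$-syllable. Two adjacent syllables cannot both lie in $Q$, so $h$ has an $A$-syllable among its first two syllables and among its last two. Every separator except the first stands between $h^{\pm1}$ and $h^{\mp1}$. It therefore has two mutually inverse $A$-syllables on opposite sides, each at distance at most $2$. By ($*$), a separator can occur in $\sigma$ only among the first two or the last two syllables. So $h^{\pm1}$ contains a segment of length $366$, contrary to minimality.

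Thus $h$ is a single syllable from $Q$. The exponents of consecutive $A$-syllables of $w$ increase by $s$. In a segment they increase by $1$ modulo $\ell$, with at most one exception; this is also true for segments of the inverse words. Hence $s=1$. Now $\sigma$ contains a subword $a_i^kh$ with $k<200$ odd. By ($*$), this is a subword of $\rho_{i1}$, and so $h=t_i$.
\end{proof}

\begin{lemma}
\label{lemma:not-elliptic}
For $0<f<\ell$, the element $t_ia_i^f$ is not conjugate in $\bar H$ to an element of $Q$.
\end{lemma}
\begin{proof}
Otherwise all its powers are represented in $\bar H$ by words of length at most some constant $n$. Let $w$ be a shortest word representing $(t_ia_i^f)^{-n}$. Then $(t_ia_i^f)^nw$ lies in $N$, and its reduced form is non-empty. This reduced form consists of a prefix of $(t_ia_i^f)^n$, at most one further syllable, and a suffix of $w$. It contains a segment of length $370$. By ($*$), at most $3$ syllables of the segment lie in the prefix. So $w$ contains a segment of length $366$, a contradiction.
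\end{proof}

\begin{lemma}
\label{lemma:free}
The group $H$ contains a non-abelian free group.
\end{lemma}
\begin{proof}
Fix $i$, and put $k=200d+1$, $y=a_i$ and $z=t_ia_it_i^{-1}$. Take a non-empty freely reduced word in $y^kz^k$ and $y^{2k}z^{2k}$. It equals a non-empty reduced word of $\Phi$ whose $A$-syllables have exponents $\pm k$ and $\pm2k$. Since $\ell>1000d$, no such syllable occurs in a segment. By Lemma~\ref{lemma:small-cancellation}(1), the word is non-trivial in $\bar H$. So $\bar H$ has a free subgroup of rank two, and this subgroup lifts to $H$.
\end{proof}

\section{A negatively curved complex}
\label{sec:complex}

In this section we construct an action of $H$ on a $\CAT(-1)$ complex, and use it to describe the homomorphisms $G\to H$.

\begin{definition}[The complex $Y$]
Let $T$ be the Bass--Serre tree of $\Phi$. It has \emph{$Q$-vertices} $gQ$ and \emph{$A$-vertices} $gA_i$, for $g\in\Phi$, and $gQ$ is joined to $gA_i$ by an edge. By an \emph{axis} we mean the translation axis in $T$ of a conjugate of some $\rho_{ij}$. A period of an axis passes alternately through $200$ $A$-vertices and $200$ $Q$-vertices.

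By Lemma~\ref{lemma:small-cancellation}(1), $N$ acts freely on $T$. We obtain $Y$ from the graph $T/N$ by attaching one polygon for each $N$-orbit of axes, along the image of a period. Each polygon is a regular hyperbolic $200$-gon with angles $2\pi/3$. Its corners are attached to the $A$-vertices, and the midpoints of its sides to the $Q$-vertices. The group $\bar H$ acts on $Y$ by cellular isometries.
\end{definition}

\begin{lemma}
\label{lemma:complex}
The complex $Y$ is a complete $\CAT(-1)$ space. The stabilizers in $\bar H$ of its edges and polygons are trivial, and the stabilizers of its vertices are the conjugates of $Q$ and of the $A_i$. A non-trivial element of $\bar H$ fixes at most one point, and such a point is a vertex.
\end{lemma}
\begin{proof}
The fundamental group of $T/N$ is $N$, and the attaching loops generate it normally. So $Y$ is simply connected. It has finitely many shapes of cells, so it suffices to check that injective loops in the links of vertices have length at least $2\pi$ \cite[I.7.13, II.5.4, II.5.6]{BH99}.

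Since $N$ acts freely, we may compute the link of a vertex at any of its lifts to $T$. The vertices of the link are the edges of $T$ at this lift, and the edges of the link are the axes through it. At a $Q$-vertex, the link has no loop of one edge, because $t_i\neq1$, and its edges have length $\pi$. At an $A$-vertex, the link is the Cayley graph of $\bb Z/\ell$ with respect to $1,\dots,200d$, where each generator is used once by ($*$). This graph has no loops or multiple edges, and its edges have length $2\pi/3$. So the link condition holds.

The statements about vertex and edge stabilizers are inherited from $T$. By ($*$), the stabilizer in $\Phi$ of the axis of $\rho_{ij}$ is $\langle\rho_{ij}\rangle\leq N$, so polygons have trivial stabilizers. The fixed set of a non-trivial element therefore consists of vertices. It is convex, so it has at most one point.
\end{proof}

\begin{lemma}
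\label{lemma:subgroups}
A finite subgroup of $\bar H$ fixes a vertex. A nilpotent subgroup of $\bar H$ either fixes a vertex or is infinite cyclic.
\end{lemma}
\begin{proof}
The first statement follows from Lemma~\ref{lemma:complex} and the fixed point theorem \cite[II.2.8]{BH99}.

Let $B\neq1$ be a nilpotent subgroup, and let $b\neq1$ be central in $B$. Cellular isometries of a complex with finitely many shapes are semisimple \cite{Bri99}. If $b$ is elliptic, then $B$ fixes the unique fixed vertex of $b$. Otherwise $b$ translates along a geodesic line, which is unique since $Y$ is $\CAT(-1)$, and $B$ acts on this line by translations. Some open interval of the line lies in an open edge or polygon. An element of $B$ that translates by less than the length of this interval stabilizes that cell, so it is trivial. Thus $B$ acts faithfully and discretely on the line, and it is infinite cyclic.
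\end{proof}

\begin{proposition}
\label{prop:homomorphisms}
Let $\varphi:G\to H$ be a homomorphism. Then either $\varphi(U)=1$, or $\varphi=c_h\circ m$ for some $h\in H$ and some regular endomorphism $m$ of $G$. In both cases $\varphi(U)\leq Z$.
\end{proposition}
\begin{proof}
Let $B$ be the image of $\varphi(G)$ in $\bar H$. By Lemma~\ref{lemma:subgroups}, there are three cases.

If $B$ fixes a $Q$-vertex, then $\varphi$ is conjugate to an endomorphism of $G$, and the claim is clear.

If $B$ fixes an $A$-vertex, we may assume that $\varphi(G)\leq Z\times A_i$. The first component of $\varphi$ is an endomorphism of $G$ with image in $Z$. By Remark~\ref{rem:regular} it is not regular, so it kills $U$. The second component kills $U$ because $U\leq G'$.

Finally, let $B$ be infinite cyclic. Then $G$ is infinite, so $Q$ is not cyclic. We have $\varphi(G)\leq Z\rtimes\langle h\rangle$ for some $h\in H$. All the $a_x$ centralize $Z$, so $h$ acts on $Z$ as conjugation by some $g\in G$. Hence there is a homomorphism $Z\rtimes\langle h\rangle\to G$ that is the identity on $Z$ and sends $h$ to $g$. Composing it with $\varphi$ gives an endomorphism $m$ of $G$ whose image in $Q$ is cyclic. A regular endomorphism induces an embedding of $Q$ in itself, so $m$ is not regular, and $m(U)=1$. Since $\varphi(G')\leq Z$, the maps $m$ and $\varphi$ agree on $G'$. Thus $\varphi(U)=1$.

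The last assertion holds because $m(U)\leq U\leq Z$ and $Z$ is normal in $H$.
\end{proof}

\section{Locality}
\label{sec:locality}

In this section we prove that the embedding $G\to H$ is local. The main point is that the defining relations determine the adjoined generators uniquely.

\begin{proposition}
\label{prop:unique-solution}
For every homomorphism $\varphi:G\to H$, the system
\begin{equation}
\label{eq:system}
y^\ell=1,\qquad W_j\big(y,\ \varphi(q)\,y\,\varphi(q)^{-1}\big)=\varphi(u_j)\quad(1\leq j\leq d)
\end{equation}
has at most one solution $y\in H$.
\end{proposition}
\begin{proof}
The element $y=1$ is a solution if and only if $\varphi(U)=1$. Let $y\neq1$ be a solution. Since $Z$ has no element of order $\ell$, the image of $y$ in $\bar H$ has order $\ell$. This image fixes a vertex, which is an $A$-vertex because $Q$ has no element of order $\ell$. So $g^{-1}yg\in Z\times A_i$ for some $g\in H$ and some $i$. The $Z$-component is trivial, and thus $g^{-1}yg=a_i^s$ with $0<s<\ell$.

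Let $t$ be the image of $g^{-1}\varphi(q)g$ in $\bar H$, and let $h$ be a shortest word with image in $A_itA_i$. After multiplying $g$ on the right by a power of $a_i$, we may assume that $t=ha_i^f$ with $0\leq f<\ell$. By Proposition~\ref{prop:homomorphisms}, $\varphi(u_1)\in Z$. So \eqref{eq:system} gives $W_1(a_i^s,ha_i^sh^{-1})=1$ in $\bar H$. Lemma~\ref{lemma:rigidity} now yields $s=1$ and $h=t_i$, that is,
\begin{equation}
\label{eq:normal-form}
g^{-1}yg=a_i,\qquad g^{-1}\varphi(q)g\in m_i(q)\,a_i^f\,Z.
\end{equation}
Both $a_i^f$ and $Z$ commute with $a_i$. Substituting \eqref{eq:normal-form} into \eqref{eq:system} and using the relators $r_{ij}$, we obtain in $H$
\begin{equation}
g^{-1}\varphi(u_j)g=W_j\big(a_i,\ m_i(q)a_im_i(q)^{-1}\big)=m_i(u_j).
\end{equation}
Therefore
\begin{equation}
\label{eq:restriction}
\varphi|_U=c_g\circ x_i .
\end{equation}
In particular, $\varphi(U)\neq1$. This proves that $y=1$ is the only solution when $\varphi(U)=1$.

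If $\varphi(U)\neq1$, then Proposition~\ref{prop:homomorphisms} allows us to assume, after a conjugation, that $\varphi=m$ is a regular endomorphism of $G$. Any solution $y$ is non-trivial, so the above applies to it. By \eqref{eq:normal-form}, $t_ia_i^f$ is conjugate in $\bar H$ to $m(q)Z\in Q$. Hence $f=0$ by Lemma~\ref{lemma:not-elliptic}. Let $o$ be the vertex of $Y$ with stabilizer $Q$. The non-trivial element $m(q)Z$ fixes $o$. By \eqref{eq:normal-form}, it also fixes $go$. Lemma~\ref{lemma:complex} gives $go=o$, so $g\in G$. Finally, by \eqref{eq:restriction},
\begin{equation}
y=ga_ig^{-1}=a_{g\cdot x_i}=a_{m|_U}.
\end{equation}
Thus $y$ is determined by $m$.
\end{proof}

\begin{theorem}
\label{thm:criterion}
Let $G$ be a group with a test subgroup $U$. Assume that either $G$ is finite, or $G$ is finitely generated nilpotent and $G/C_G(U)$ is not cyclic. Then there is a local embedding $G\to H$ such that $H$ contains a non-abelian free group. If $G$ is finite, then $H$ is hyperbolic.
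\end{theorem}
\begin{proof}
Let $H$ be the group constructed in Section~\ref{sec:target}. It contains $G$ by Lemma~\ref{lemma:small-cancellation}, and it contains a non-abelian free group by Lemma~\ref{lemma:free}.

We first show that every $\varphi:G\to H$ extends to an endomorphism of $H$. Since $U$ is fully invariant, $x(U)\leq U$ for all $x\in X$. So there is a homomorphism $H\to G/U$ that extends the projection of $G$ and kills all the $a_x$. If $\varphi(U)=1$, then $\varphi$ extends through this homomorphism. Otherwise, by Proposition~\ref{prop:homomorphisms}, we may assume that $\varphi=m$ is a regular endomorphism of $G$. Define
\begin{equation}
\tilde m(g)=m(g),\qquad \tilde m(a_x)=a_{m\circ x}.
\end{equation}
Here $m\circ x\in X$ by Remark~\ref{rem:regular}. Since $m\circ(g\cdot x)=m(g)\cdot(m\circ x)$, this defines an endomorphism of $K$. It takes the relation \eqref{eq:relations} for $x$ to the same relation for $m\circ x$, so it descends to $H$.

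Next, let $\psi$ be an endomorphism of $H$, and let $x=m|_U\in X$. By \eqref{eq:xq} and \eqref{eq:relations}, the element $\psi(a_x)$ solves the system \eqref{eq:system} for $\varphi=\psi|_G\circ m$. By Proposition~\ref{prop:unique-solution}, it is determined by $\psi|_G$. As $G$ and the $a_x$ generate $H$, the extension is unique. Thus $G\to H$ is local.

If $G$ is finite, then $X$ is finite, the complex $Y$ is locally finite, and $H$ acts on it cocompactly with finite stabilizers. So $H$ is hyperbolic by Lemma~\ref{lemma:complex}.
\end{proof}

\section{Preservation of laws}

In this section we deduce the results stated in the introduction.

\begin{theorem}
\label{thm:main}
Let $P$ be a finite group that is not nilpotent of class at most two. Then there are a subquotient $G$ of a finite power of $P$ and a localization $L$ such that $L(G)$ is a non-elementary hyperbolic group.
\end{theorem}
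\begin{proof}
If $P$ is not nilpotent, apply Proposition~\ref{prop:frobenius}. If $P$ is nilpotent, then one of its Sylow subgroups has class at least three, and we apply Proposition~\ref{prop:class-three} to it. In both cases we obtain a finite group $G$ with a test subgroup. Take $L=L_f$, where $f:G\to H$ is the local embedding of Theorem~\ref{thm:criterion}.
\end{proof}

\begin{theorem}
\label{thm:varieties}
If a proper variety $\mathfrak V$ is preserved, then all finite groups and all solvable groups in $\mathfrak V$ lie in $\Nil$. Consequently, a proper variety generated by finite groups or by solvable groups is preserved if and only if it is contained in $\Nil$.
\end{theorem}
\begin{proof}
A proper variety contains no non-abelian free group, so the claim about finite groups follows from Theorem~\ref{thm:main}. Suppose that $\mathfrak V$ contains a solvable group $B\notin\Nil$. We may assume that $B$ is finitely generated. If $B$ is nilpotent, then it is residually finite. If it is not, then it has a finite non-nilpotent quotient, by a theorem of Robinson \cite{Rob70}. In both cases $B$ has a finite quotient outside $\Nil$, a contradiction. The last assertion follows from this and Proposition~\ref{prop:class-two}.
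\end{proof}

\begin{corollary}
\label{cor:burnside}
Let $n\geq1$. The law $x^n=1$ is preserved if and only if $n\leq2$. The $n$-Engel law $[x,y,\dots,y]=1$ is preserved if and only if $n=1$.
\end{corollary}
\begin{proof}
The positive cases are covered by Proposition~\ref{prop:class-two}. Every $n\geq3$ is divisible by $4$ or by an odd prime. The following finite groups have class three:
\begin{itemize}
\item the wreath product $\bb Z/2\wr(\bb Z/2)^2$, of exponent $4$;
\item the free Burnside group $B(3,3)$, which has exponent $3$ and is $2$-Engel;
\item the unitriangular group $\mathrm{UT}_4(\bb F_p)$, of exponent $p$ for $p\geq5$.
\end{itemize}
It remains to apply Theorem~\ref{thm:varieties}.
\end{proof}

\begin{corollary}
\label{cor:classes}
Let $\mathfrak X$ be a preserved class of groups that is closed under subgroups, quotients and finite direct products. If $\mathfrak X$ contains a finite group outside $\Nil$, then it contains every group.
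\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, $\mathfrak X$ contains the free group $F(x,y)$. There are $E$-rings $R$ of arbitrarily large cardinality with torsion-free additive group $R^+$ \cite{DMV87}. For such a ring, the $R$-localization of $F(x,y)$ is the free $R$-group $F_R(x,y)$ \cite[Prop.~9.1]{IKK26}. By the construction of free $R$-groups through extensions of centralizers \cite{MR96}, it contains the free product $R^+*\bb Z$, and hence a free group of rank $|R|$. So $\mathfrak X$ contains all free groups, and therefore all groups.
\end{proof}

\begin{theorem}
\label{thm:free-nilpotent}
For every $c\geq6$, the free nilpotent group of rank two and class $c$ has a localization containing a non-abelian free group.
\end{theorem}
\begin{proof}
Combine Proposition~\ref{prop:free-nilpotent} with Theorem~\ref{thm:criterion}.
\end{proof}

\end{document}
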